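# Nearly Minimum Gossip Graphs: Sparse Realizations of Temporal Connectivity with Optimal Lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** A properly labeled temporal graph on $n$ vertices needs lifetime at least $\lceil\log_2 n\rceil$ to be temporally connected, and for even $n$ this lifetime can be achieved (Knödel, 1975). The minimum gossip graph problem asks how many edges are then needed. The known constructions use $\Theta(n\log n)$ edges. We determine the answer for every even $n$ up to a factor $O(\log\log\log n)$. For almost all $n$ it lies between $\Omega(n\log\log n)$ and $O(n\log\log n\cdot\log\log\log n)$. With the same precision, we obtain the trade-off between lifetime and number of edges, and the degree from which a regular degree sequence can be realized with optimal lifetime. All constructions are explicit and run in polynomial time.

**Keywords:** temporal graphs, gossiping, minimum gossip graphs, lifetime, degree sequences, flags of subspaces.

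## 1 Introduction

In the gossiping problem, $n$ agents share their information through phone calls, and each agent takes part in at most one call per round. In the language of temporal graphs, one looks for a proper time-labeling of a graph that makes it temporally connected. At least $2n-4$ calls are needed [2, 12]. Deciding whether a given graph admits such a labeling with one label per edge is NP-complete [10]; see [13] for recent refinements.

Casteigts, Döring and Morawietz [5] showed that the problem becomes tractable when only the degrees are prescribed. They characterized the degree sequences that have a temporally connected realization, and proposed bounded lifetime as a further constraint to study.

This constraint leads to a classical open problem. Knödel [14] proved that the optimal lifetime is $\lceil\log n\rceil$ for even $n$ and $\lceil\log n\rceil+1$ for odd $n\ge3$. (Logarithms are binary.) Let edges carry several labels, and let $G(n)$ be the least number of edges with which the optimal lifetime can be achieved. Determining $G(n)$ is the *minimum gossip graph problem* [16, 7, 8].

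The analogous problem for broadcasting from one source at a time was solved up to constants by Grigni and Peleg [11]; see [9] for recent work. Let $L(n)$ be the number of leading ones in the binary representation of $n-1$. Then optimal broadcasting requires $\Theta(nL(n))$ edges and maximum degree $\Theta(L(n)+\log\log n)$.

For gossiping, an exponential gap in the average degree has remained. Knödel's schedule has degree about $\log n$. Compounding methods improve on it, and Fertin and Labahn [8] obtain regular families of degree $\lceil\log n\rceil-3$ and $\lceil\log n\rceil-4$. We know of no earlier construction with $o(n\log n)$ edges. Czumaj, Gąsieniec and Pelc [6] studied what $r$ additional rounds can buy. In that setting, a hypercube with pendant trees uses $n+O(n\log n/2^r)$ edges, whereas their lower bound has essentially $\log\log n$ in place of $\log n$.

In this work, we show that the lower bounds are nearly tight.

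### 1.1 Main results

Throughout, $k:=\lceil\log n\rceil$ and $n\ge16$. Our main result is the following.

**Theorem 1.1.** *For every even $n$,*
$$\tfrac1{28}\,n\,(L(n)+\log k)\;\le\;G(n)\;\le\;O\big(n\,(L(n)+\log k)\log\log k\big).$$
*The upper bound is attained by a graph of maximum degree $O((L(n)+\log k)\log\log k)$. For odd $n$, the same upper bounds hold, and $G(n)\ge\frac1{72}n\log k$.*

We have $L(n)\le\log k$ for all but an $O(1/k)$ fraction of the integers in $(2^{k-1},2^k]$. Hence $G(n)=n(\log\log n)^{1+o(1)}$ for almost all $n$.

Let $g(n,T)$ be the least number of edges with which lifetime $T$ can be achieved.

**Theorem 1.2.** *For $2\le r\le k$,*
$$\max\Big\{n-1,\ \frac{n\log k}{36\cdot2^r}\Big\}\;\le\;g(n,k+r)\;\le\;n+O\Big(\frac{n\log k\,\log\log k}{2^r}\Big).$$

Thus, a linear number of edges becomes possible at $r=(1+o(1))\log\log\log n$ additional rounds. The hypercube construction needs $r=\log\log n-O(1)$.

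Finally, we return to degree sequences. Here, degrees count neighbors rather than labels, and edges may be left unlabeled.

**Theorem 1.3.** *There is a constant $C$ such that the following holds. Let $d_1\ge\dots\ge d_n$ be a graphical sequence with $n$ even.*

1. *If it has a temporally connected realization with lifetime $k$, then its average is at least $\frac1{14}(L(n)+\log k)$.*
2. *It has such a realization if $d_n\ge C(L(n)+\log k)\log\log k$ and $16d_1^2<nd_n$.*

The new contribution lies in the upper bounds. The orders of the lower bounds go back to [11] and [6]. We give one short proof covering both, so that the paper is self-contained.

### 1.2 Technical overview

With lifetime $k$, there are at most $2^k<2n$ temporal walks from a vertex, and they must reach all $n$ vertices. Hence, almost every round must almost double the knowledge of the agents. Cartesian products achieve this, but they spend a new edge per vertex in every round. We need to reuse edges without repeating information.

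We work with *extensions*. An extension joins $c$ copies of a graph $X$ by a few outer edges per vertex. If every copy has already gossiped internally, the extension completes the gossip in about $\log c$ further rounds, in which it may reuse the edges of $X$.

The main step turns an extension $Y$ of $X$ into a much larger extension of $Y$ **with the same outer degree**. We place a copy of $X$ on every edge of a $c$-regular bipartite graph $H$ and build a copy of $Y$ at every vertex of $H$. The two sides of $H$ then take turns. They share all edges inside the copies of $X$, so only the outer edges of one side are new.

For this to be efficient, $H$ must nearly attain the Moore bound. Graphs of flags over finite fields do so, with a diameter that may grow with $\log c$. Each step therefore roughly squares the number of rounds, and $O(\log\log k)$ steps suffice. Each step adds $O(L(n)+\log k)$ to the degree. A variant of compounding then adjusts the number of vertices to exactly $n$.

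The use of odd–even sorting on flags to approach the Moore bound (Lemma 4.5) is not our idea. We recall it from work of Cames van Batenburg and Korsky [4] on the degree–diameter problem, and include a proof.

## 2 Definitions and Important Existing Results

### 2.1 Schedules

A *schedule* with $T$ rounds in a graph $G$ is a sequence $(M_1,\dots,M_T)$ of matchings of $G$. Giving label $t$ to the edges of $M_t$ identifies schedules with proper labelings of lifetime at most $T$.

A vertex $u$ *reaches* $v$ if $u=v$ or there is a path from $u$ to $v$ with increasing labels. A walk with increasing labels suffices, since it contains such a path. A *gossip schedule* is one in which every vertex reaches every vertex. The set reached from a vertex at most doubles in each round, so a gossip schedule with $T$ rounds has at most $2^T$ vertices.

We study the following problem.

> **Degree Sequence Realization with Bounded Lifetime**
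> **Input:** A graphical sequence $(d_1,\dots,d_n)$ and an integer $T$.
> **Question:** Does some graph with these degrees have a gossip schedule with $T$ rounds?

Our constructions may create parallel edges. Merging them at the end preserves all schedules and increases no degree.

The number $n-1$ has exactly $k$ binary digits. Writing $L=L(n)\in[1,k]$, we therefore have
$$n>(1-2^{-L})\,2^k,\qquad\text{and}\qquad n\le(1-2^{-L-1})\,2^k\ \text{ if }L<k.\tag{1}$$

### 2.2 Existing results

**Theorem 2.1 (Knödel [14]).** *On $m\ge2$ vertices, the least number of rounds of a gossip schedule is $\lceil\log m\rceil$ if $m$ is even, and $\lceil\log m\rceil+1$ if $m$ is odd.*

In particular, any even number $m\le2^b$ of vertices can gossip in $b$ rounds in a graph of maximum degree at most $b$.

A *complete flag* in an $N$-dimensional vector space is a chain of subspaces $V_0\subset V_1\subset\dots\subset V_N$ with $\dim V_i=i$. An ordered basis *spans* the flag if its first $i$ vectors span $V_i$ for every $i$.

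**Lemma 2.2 (Bruhat decomposition, see [1]).** *Any two complete flags are spanned by two orderings of one basis.*

In *odd–even transposition sort*, the odd rounds sort each of the pairs of positions $(1,2),(3,4),\dots$, and the even rounds sort each of the pairs $(2,3),(4,5),\dots$.

**Lemma 2.3 (see [15, Section 5.3.4]).** *Odd–even transposition sort sorts any $N$ items in $N$ rounds.*

**Theorem 2.4 (Baker, Harman and Pintz [3]).** *For all sufficiently large $y$, the interval $[y-y^{0.525},y]$ contains a prime.*

We fix a constant $x_0\ge8$ such that for every real $x\ge x_0$ there is a prime $q$ with $x-x^{2/3}\le q\le x-1$.

## 3 A Necessary Condition on the Degrees

We first show that vertices of small degree force a schedule to repeat information.

**Lemma 3.1.** *Let $G$ be a graph on $n$ vertices with a gossip schedule of $T$ rounds. Let $d\ge1$ be an integer, and let $\beta$ be the fraction of vertices of degree greater than $d$. Put $p=2^{-(d+1)}$ and $w=\lfloor T/(d+1)\rfloor$. Then*
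$$n/2^T\le\beta+(1-\beta)(1-p)^w .$$

*Proof.* Place a token on a uniformly random vertex, and flip a fair coin in each round. If the coin shows heads and the token's vertex is matched in that round, the token crosses the matching edge. Otherwise it stays. Each coin outcome induces a permutation of the vertices, so the position of the token is uniform at all times.

A run becomes *wasteful* as soon as one of the following happens:

- the coin shows heads while the token's vertex is unmatched;
- two consecutive crossings of the token use the same edge.

For each ordered pair $(u,v)$, fix a temporal path from $u$ to $v$. The run that starts at $u$ and shows heads exactly at the labels of this path is not wasteful. Different pairs give different runs. There are $n2^T$ equally likely runs, so a run is not wasteful with probability at least $n/2^T$.

Now split the first $w(d+1)$ rounds into $w$ windows of $d+1$ rounds. Suppose that the token starts a window at a vertex $v$ of degree at most $d$. Then $v$ is unmatched in some round of the window, or it uses the same edge in two rounds of the window. If the coins of the window show heads exactly in this one round, respectively in these two rounds, the run becomes wasteful. This has probability $p$.

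Let $f_i$ be the probability that the run is not wasteful after $i$ windows. With probability at least $f_{i-1}-\beta$, the run enters window $i$ without being wasteful and at a vertex of degree at most $d$. Hence $f_i\le f_{i-1}-p(f_{i-1}-\beta)$, that is, $f_i-\beta\le(1-p)(f_{i-1}-\beta)$. Since $f_0=1$ and $f_w\ge n/2^T$, the statement follows. ∎

**Corollary 3.2.** *Let $G$ be a graph on $n$ vertices with average degree $D$ and a gossip schedule of $k+r$ rounds, where $r\ge0$. Then $D\ge\log k/(18\cdot2^r)$. If $r=0$, then also $D\ge(L(n)+\log k)/14$.*

*Proof.* Let $T=k+r$. Since $G$ is connected, $D\ge1$. In Lemma 3.1, we have $\beta\le D/d$ and $(1-p)^w\le e^{-pw}$. Moreover, if $d<T$, then
$$pw\ \ge\ \frac{T}{2(d+1)\,2^{d+1}}\ \ge\ k\,4^{-(d+1)}.\tag{2}$$

For the first bound, take $d=\lceil2^{r+2}D\rceil$. Then $\beta\le2^{-r-2}$, while $n/2^T>2^{-r-1}$. Thus $e^{-pw}\ge2^{-r-2}$, which gives $pw\le r+2\le2^{d+1}$. If $d<T$, then (2) yields $k\le8^{d+1}$. This inequality is trivial if $d\ge T$. Consequently, $\log k\le3(d+1)\le18\cdot2^rD$.

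For the second bound, let $r=0$ and $L=L(n)$, and take $d=\lceil4D\rceil$. Then $\beta\le1/4$. By (1) and Lemma 3.1, we have $e^{-pw}\ge1-y$ with $y=\frac43 2^{-L}\le\frac23$. Thus $pw\le y/(1-y)\le4\cdot2^{-L}$. If $d<k$, then (2) yields $k2^L\le4^{d+2}$. This also holds if $d\ge k$, since $L\le k$. Consequently, $L+\log k\le2(d+2)\le14D$. ∎

## 4 Realizations with Almost $2^K$ Vertices

In this section, we establish the following.

**Theorem 4.1.** *For every integer $K\ge1$ and every $0<\varepsilon\le1/2$, there is a graph with at least $(1-\varepsilon)2^K$ vertices and maximum degree $O(\log(K/\varepsilon)\log\log(K+3))$ that has a gossip schedule with $K$ rounds.*

### 4.1 Extensions

**Definition 4.2.** Let $X$ be a graph. A *$(c,\rho,e)$-extension* of $X$ is a graph $Y$ together with a schedule of $\rho$ rounds in $Y$, such that:

1. $Y$ consists of $c$ disjoint copies of $X$, called *cells*, and further edges, called *outer edges*;
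2. every vertex is incident with at most $e$ outer edges;
3. for every cell and every vertex $v$ of $Y$, some vertex of that cell reaches $v$.

We call $e$ the *outer degree*. The extension has *loss at most $\gamma$* if $\log c\ge(1-\gamma)\rho$.

The schedule may use all edges of $Y$, including those inside the cells. As a basic example, the hypercube of dimension $a$, with one round per dimension, is a $(2^a,a,a)$-extension of a single vertex. It has loss $0$.

A graph $W$ is *tiled* by $X$ if it has a spanning subgraph that is a disjoint union of copies of $X$. These copies are the *tiles*. Tiling is transitive, and every extension of $X$ is tiled by $X$.

**Lemma 4.3.** *Let $Y$ be a $(c,\rho,e)$-extension of $X$.*

1. *If $X$ has a gossip schedule with $K$ rounds, then $Y$ has one with $K+\rho$ rounds.*
2. *Every graph $W$ that is tiled by $X$ has a $(c,\rho,e)$-extension.*

*Proof.* For (1), run the gossip schedule of $X$ in all cells in parallel, and then run the schedule of $Y$. A vertex $u$ first reaches its entire cell. From there, it reaches every vertex by condition 3.

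For (2), take $c$ copies of $W$. For each tile of $W$, join its $c$ copies by outer edges so that they form a copy of $Y$. These copies of $Y$ partition the vertices, and we run the schedule of $Y$ in all of them in parallel. The copy of $Y$ containing a vertex $v$ has a cell in each copy of $W$, and some vertex of that cell reaches $v$. ∎

The next lemma is the core of the construction. It multiplies the number of rounds and leaves the outer degree unchanged.

**Lemma 4.4.** *Let $Y$ be a $(c,\rho,e)$-extension of $X$. Let $H$ be a $c$-regular bipartite multigraph with sides $A$ and $B$, in which any two vertices of $A$, equal or not, are joined by a walk of length $2j$. Then $Y$ has an $(|A|,2j\rho,e)$-extension.*

*Proof.* Take a copy $X_f$ of $X$ for every edge $f$ of $H$. For every vertex $h$ of $H$, add edges to the $c$ graphs $X_f$ with $f$ incident with $h$, so that they become the cells of a copy $Y_h$ of $Y$.

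Every edge of $H$ has one endpoint on each side. Hence the graphs $Y_h$ with $h\in A$ partition the vertices, and so do those with $h\in B$. The former are the cells of the new extension. Its outer edges are the edges added for the vertices $h\in B$, and there are at most $e$ of them at each vertex.

The schedule consists of $2j$ phases of $\rho$ rounds. In odd phases, we run the schedule of $Y$ in all $Y_h$ with $h\in B$. In even phases, we run it in all $Y_h$ with $h\in A$.

It remains to verify condition 3. Let $h_0\in A$, and let $v$ be any vertex. Choose a walk
$$h_0,f_1,h_1,\dots,f_{2j},h_{2j}$$
in $H$ such that $v$ lies in $Y_{h_{2j}}$. Set $v_{2j}=v$. For $i=2j,\dots,1$, suppose that $v_i$ lies in $Y_{h_i}$. Phase $i$ runs the schedule of $Y$ in $Y_{h_i}$, and $X_{f_i}$ is a cell of $Y_{h_i}$. Thus, some vertex $v_{i-1}$ of $X_{f_i}$ reaches $v_i$ during phase $i$. This vertex also lies in $Y_{h_{i-1}}$, so the induction continues. In the end, $v_0$ lies in $Y_{h_0}$ and reaches $v$. ∎

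### 4.2 Bipartite graphs from flags

To keep the loss small in Lemma 4.4, we need $|A|$ to be close to $c^{2j}$.

**Lemma 4.5.** *Let $c$ and $j$ be positive integers with $x:=c^{1/j}\ge x_0$. There is a multigraph $H$ as in Lemma 4.4 with*
$$\log|A|\ \ge\ 2j\log c-6j^2x^{-1/3}.$$

*Proof.* Choose a prime $q$ with $x-x^{2/3}\le q\le x-1$, and let $N=2j+1$. For a complete flag of $\mathbb F_q^N$, call $(V_2,V_4,\dots,V_{2j})$ its *even part* and $(V_1,V_3,\dots,V_{2j-1})$ its *odd part*. Let $A$ be the set of even parts and $B$ the set of odd parts. Every complete flag gives one edge, which joins its two parts.

*Degrees.* To complete either kind of part to a flag, we must choose $j$ subspaces. Each lies between two given subspaces whose dimensions differ by two, so there are $q+1$ choices for each, independently. The graph is therefore regular of degree $(q+1)^j\le c$. In particular, $|A|=|B|$.

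*Walks.* Let $h,h'\in A$, and complete them to flags $F$ and $F'$. By Lemmas 2.2 and 2.3, $N$ rounds of odd–even transposition sort turn an ordered basis spanning $F$ into one spanning $F'$. Let $F=F_0,F_1,\dots,F_N=F'$ be the flags spanned after each round.

Swapping positions $i$ and $i+1$ changes only $V_i$. Thus, $F_{t-1}$ and $F_t$ have the same even part if $t$ is odd, and the same odd part if $t$ is even. Since $N$ is odd, the edges $F_1,\dots,F_{N-1}$ form a walk of length $2j$ from $h$ to $h'$.

*Size.* The number of complete flags is $\prod_{i=1}^N\frac{q^i-1}{q-1}\ge q^{j(2j+1)}$. Hence
$$|A|\ \ge\ q^{j(2j+1)}/c\ \ge\ c^{2j}\,(1-x^{-1/3})^{j(2j+1)}.$$
The claimed bound follows from $j(2j+1)\le3j^2$ and from $\log(1-y)\ge-2y$ for $0\le y\le1/2$.

Finally, add $c-(q+1)^j$ perfect matchings between $A$ and $B$, allowing parallel edges. This makes the graph $c$-regular and preserves all walks. ∎

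### 4.3 A tower of extensions

Let $\lambda_1=1$ and $\lambda_{i+1}=2\lambda_i^2$, so that $\lambda_i=2^{2^{i-1}-1}$. Fix the constant $a_0=\lceil4\log x_0\rceil\ge12$.

**Lemma 4.6.** *Let $a\ge a_0$ be an integer, let $\eta=2^{-a/12}$, and let $R\ge1$ be an integer with $R\eta\le1/2$. There are graphs $X_0,\dots,X_R$, where $X_0$ is a single vertex, such that for every $i\in[1,R]$:*

1. *$X_i$ is an extension of $X_{i-1}$ with $a\lambda_i$ rounds, outer degree $a$, and loss at most $(i-1)\eta$;*
2. *for every integer $j\in[1,2\lambda_i]$, $X_i$ has an extension with $2ja\lambda_i$ rounds, outer degree $a$, and loss at most $i\eta$.*

*Proof.* The hypercube $X_1$ of dimension $a$ satisfies (1). Statement (2) for $i$, with $j=\lambda_i$, provides a graph $X_{i+1}$ that satisfies (1). It thus suffices to derive (2) from (1).

Let $c$ be the number of cells of $X_i$. By (1), $\log c\ge a\lambda_i/2$. Hence $x=c^{1/j}\ge2^{a/4}\ge x_0$, and $x^{-1/3}\le\eta$. Lemmas 4.4 and 4.5 give an extension of $X_i$ with $2ja\lambda_i$ rounds and outer degree $a$. Its number $c'$ of cells satisfies
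$$\log c'\ \ge\ 2j\,(1-(i-1)\eta)\,a\lambda_i-6j^2\eta\ \ge\ (1-i\eta)\,2ja\lambda_i,$$
where the last step uses $3j\le6\lambda_i\le a\lambda_i$. ∎

To obtain exactly $K$ rounds, we climb the tower as far as possible and then use its lower levels to spend the remaining rounds.

*Proof of Theorem 4.1.* Let $a=\max\{a_0,\lceil12\log(K^2/\varepsilon)\rceil\}$, so that $\eta=2^{-a/12}\le\varepsilon/K^2$. If $K<a$, the hypercube of dimension $K$ suffices.

Otherwise, let $R\ge1$ be maximal with $a(\lambda_1+\dots+\lambda_R)\le K$. Then $R\le K$, and so $R\eta\le\varepsilon/K\le1/2$. Moreover, $\lambda_R\le K$ gives $R\le1+\log(1+\log K)$.

Take the graphs of Lemma 4.6 and start with $W=X_R$. By Lemma 4.3(1), $W$ has a gossip schedule with $a(\lambda_1+\dots+\lambda_R)$ rounds. Its maximum degree is at most $Ra$. We will repeatedly replace $W$ by an extension of $W$, so $W$ always remains tiled by each of $X_0,\dots,X_R$.

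Let $u$ denote the number of rounds, out of $K$, that are still unused. We process $i=R,\dots,1$ and maintain that $u<2a\lambda_{i+1}$ before step $i$. For $i=R$, this follows from the maximality of $R$.

In step $i$, let $j=\lfloor u/(2a\lambda_i)\rfloor$. Then $j<\lambda_{i+1}/\lambda_i=2\lambda_i$. If $j\ge1$, then by Lemmas 4.6(2) and 4.3(2), $W$ has an extension with $2ja\lambda_i$ rounds, outer degree $a$, and loss at most $R\eta$. We replace $W$ by this extension. Whether or not $j\ge1$, we now have $u<2a\lambda_i$, as required.

After step $1$, we have $u<2a$. If $u>0$, we apply Lemma 4.3(2) once more, with the hypercube of dimension $u$ as an extension of $X_0$.

By Lemma 4.3(1), the final graph has a gossip schedule with exactly $K$ rounds. Its maximum degree is at most $Ra+Ra+2a$, which is within the claimed bound. It arises from a single vertex by extensions of loss at most $R\eta$, whose rounds sum to $K$. Its number of vertices is therefore at least
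$$2^{(1-R\eta)K}\ \ge\ 2^{K-\varepsilon}\ \ge\ (1-\varepsilon)2^K.\qquad∎$$

## 5 Realizations of Every Even Order

Theorem 4.1 does not let us prescribe the number of vertices, and we cannot afford even one wasted round to adjust it. The following lemma, in the spirit of compounding [8], resolves this.

**Lemma 5.1.** *Let $W$ be a graph with $n_0$ vertices, maximum degree $\Delta$, and a gossip schedule of $K$ rounds. Let $b\ge3$ be an integer. For every even $m$ with $4n_0\le m\le(2^b-6)^2n_0$, there is a graph with $m$ vertices, maximum degree at most $\Delta+2b$, and a gossip schedule of $K+2b$ rounds.*

*Proof.* Let $s$ be the largest even integer with $s^2n_0\le m$. Then $2\le s\le2^b-6$, and
$$m<(s+2)^2n_0\le s(s+6)\,n_0\le s\,2^bn_0 .\tag{3}$$

Take $s^2n_0$ *active* vertices $(w,i,j)$ with $w\in V(W)$ and $i,j\in[1,s]$. For every pair $(i,j)$, connect the vertices $(\cdot,i,j)$ into a copy of $W$. The active vertices are partitioned into $sn_0$ *start groups* $(w,i,\cdot)$, and also into $sn_0$ *end groups* $(w,\cdot,j)$. Every group has $s$ vertices.

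The number $m-s^2n_0$ of remaining vertices is even. We split them into pairs and add each pair to one start group and to one end group. By (3), this can be done so that every group has at most $2^b$ vertices. All groups have even size, so by Theorem 2.1, each can gossip in $b$ rounds with degree at most $b$.

The schedule gossips first in all start groups, then in all copies of $W$, and finally in all end groups. Let $u$ be in the start group $(w,i,\cdot)$ and let $v$ be in the end group $(w',\cdot,j)$. Then $u$ reaches $(w,i,j)$ in the first part, $(w',i,j)$ in the second part, and $v$ in the third part. ∎

**Theorem 5.2.** *Let $T$ be a positive integer, let $0<\varepsilon\le1/2$, and let $m$ be even with $2^{T-2}\le m\le(1-\varepsilon)2^T$. There is a graph with $m$ vertices and maximum degree $O(\log(T/\varepsilon)\log\log(T+3))$ that has a gossip schedule with $T$ rounds.*

*Proof.* Let $b=\lceil\log(24/\varepsilon)\rceil$. If $T\le2b$, Theorem 2.1 suffices. Otherwise, apply Theorem 4.1 with $K=T-2b$ and $\varepsilon/2$. The resulting graph has $n_0$ vertices, where $(1-\varepsilon/2)2^K\le n_0\le2^K$. Then $4n_0\le2^{T-2}\le m$, and
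$$(2^b-6)^2n_0\ \ge\ (1-12\cdot2^{-b})(1-\varepsilon/2)\,2^T\ \ge\ (1-\varepsilon/2)^2\,2^T\ \ge\ m .$$
Hence Lemma 5.1 applies. ∎

## 6 The Bounds on Edges and Degree Sequences

We now prove the three main theorems. Their lower bounds follow from Corollary 3.2, with $r=1$ for odd $n$ in Theorem 1.1, and from the fact that a connected graph has at least $n-1$ edges. It remains to give the realizations.

### 6.1 Optimal lifetime and the trade-off

We use the following standard construction.

**Lemma 6.1.** *Let a graph on $m$ vertices have a gossip schedule with $T$ rounds, and let $m\le n\le2^sm$. By adding $n-m$ vertices and $n-m$ edges, we can obtain a graph with a gossip schedule of $T+2s$ rounds. The maximum degree grows by at most $s$.*

*Proof.* In each of $s$ steps, give one new neighbor to every existing vertex, stopping once there are $n$ vertices. Let $P_i$ be the matching added in step $i$. Use the rounds $P_s,\dots,P_1$, then the given schedule, and then $P_1,\dots,P_s$. Every vertex reaches the original graph in the first $s$ rounds, and is reached from it in the last $s$ rounds. ∎

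*Proof of Theorem 1.1.* Let $L=L(n)$. If $L\ge k-2$, then Theorem 2.1 gives maximum degree at most $k+1=O(L)$. Assume therefore that $L\le k-3$, and let $\varepsilon=2^{-L-1}$. By (1), $n\le(1-\varepsilon)2^k$.

If $n$ is even, apply Theorem 5.2 with $m=n$ and $T=k$.

If $n$ is odd, let $m=(1-\varepsilon)2^{k-1}$. This is an even integer with $m\le n\le2m$. Apply Theorem 5.2 with $T=k-1$, followed by Lemma 6.1 with $s=1$. The resulting schedule has $k+1$ rounds, which is optimal.

In both cases, the maximum degree is $O((L+\log k)\log\log k)$. ∎

*Proof of Theorem 1.2.* Let $s=r-1$ and $m=2^{k-s}$. Then $m$ is even, $m\le n\le2^sm$, and $m\le4n/2^r$. Apply Theorem 5.2 with $T=k-s+1$ and $\varepsilon=1/2$, followed by Lemma 6.1. The resulting schedule has $T+2s=k+r$ rounds. The graph has at most $n+O(m\log k\log\log k)$ edges. ∎

### 6.2 Prescribed degrees

A switching argument places our graphs inside realizations of degree sequences.

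**Lemma 6.2.** *Let $d_1\ge\dots\ge d_n$ be a graphical sequence with $16d_1^2<nd_n$. Let $F$ be a simple graph on $n$ vertices with maximum degree at most $d_n/2$. Then some realization of the sequence contains $F$.*

*Proof.* Among the realizations on $V(F)$, choose one, $G$, that contains as many edges of $F$ as possible. Assume towards a contradiction that $uv\in E(F)\setminus E(G)$.

Both $u$ and $v$ have larger degree in $G$ than in $F$. Hence there are edges $ux,vy\in E(G)\setminus E(F)$, where possibly $x=y$. Let $S$ be the union of the closed neighborhoods of $x$ and $y$ in $G$. Note that $u,v\in S$.

At most $2(d_1+1)d_1\le4d_1^2$ edges of $G$ meet $S$. On the other hand, $G$ has at least $nd_n/4>4d_1^2$ edges outside $F$. Thus, some edge $wz\in E(G)\setminus E(F)$ avoids $S$. Replace $ux,vy,wz$ by $uv,xw,yz$. The result is a simple graph with the same degrees and more edges of $F$, a contradiction. ∎

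*Proof of Theorem 1.3.* Part (1) is Corollary 3.2. For part (2), let $F$ be the graph from Theorem 1.1. If $C$ is large enough, its maximum degree is at most $d_n/2$. By Lemma 6.2, some realization contains $F$ and hence admits its schedule. ∎

### 6.3 Computing the realizations

All steps take time polynomial in $n$. We use $O(\log\log k)$ extensions, and each of them has at most $n$ vertices. Every multigraph $H$ has at most $n$ edges, because each of its edges carries a cell. Its prime can therefore be found by trial division, and its flags can be listed through echelon forms. Knödel's schedules and the constructions in Lemmas 5.1 and 6.1 are explicit. For Lemma 6.2, we start from any realization and perform at most $|E(F)|$ switches.

## 7 Conclusion

We determined the size of minimum gossip graphs of even order up to a factor $O(\log\log\log n)$. For almost all $n$, this lowers the average degree sufficient for optimal lifetime from $\Theta(\log n)$ to $(\log\log n)^{1+o(1)}$. The same construction gives nearly tight bounds when additional rounds are allowed, and realizes a broad class of degree sequences with optimal lifetime.

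Three questions remain open.

1. Is $G(n)=\Theta(n(L(n)+\log\log n))$ for even $n$? Our extra factor is the height of the tower in Lemma 4.6. Bipartite graphs close to the Moore bound whose degree is only polynomial in their diameter would be the natural way to remove it.
2. For odd $n$, is the term $L(n)$ needed at all? Our lower bound does not contain it.
3. Which degree sequences have a realization with a given lifetime? Theorem 1.3 is not a full characterization. Lemma 3.1 gives a necessary condition for all sequences, but our sufficient condition excludes very unbalanced ones.

## References

[1] P. Abramenko and K. S. Brown. *Buildings: Theory and Applications*. Springer, 2008.

[2] B. Baker and R. Shostak. Gossips and telephones. *Discrete Math.* 2, 1972.

[3] R. C. Baker, G. Harman, and J. Pintz. The difference between consecutive primes, II. *Proc. London Math. Soc.* 83, 2001.

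[4] W. Cames van Batenburg and S. Korsky. Asymptotically attaining the Moore bound. Preprint, 2026. (Cited from memory; no proof here depends on it.)

[5] A. Casteigts, M. Döring, and N. Morawietz. Realization of temporally connected graphs based on degree sequences. ISAAC 2025; arXiv:2504.17743.

[6] A. Czumaj, L. Gąsieniec, and A. Pelc. Time and cost trade-offs in gossiping. *SIAM J. Discrete Math.* 11, 1998.

[7] G. Fertin. A study of minimum gossip graphs. *Discrete Math.* 215, 2000.

[8] G. Fertin and R. Labahn. Compounding of gossip graphs. *Networks* 36, 2000.

[9] P. Fraigniaud and H. Harutyunyan. Sparse relaxed broadcast graphs. arXiv:2607.07260, 2026.

[10] F. Göbel, J. O. Cerdeira, and H. J. Veldman. Label-connected graphs and the gossip problem. *Discrete Math.* 87, 1991.

[11] M. Grigni and D. Peleg. Tight bounds on minimum broadcast networks. *SIAM J. Discrete Math.* 4, 1991.

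[12] A. Hajnal, E. C. Milner, and E. Szemerédi. A cure for the telephone disease. *Canad. Math. Bull.* 15, 1972.

[13] R. Klasing, G. B. Mertzios, H. Molter, N. Morawietz, and P. G. Spirakis. Recognizing label-connected graphs. arXiv:2611.05144, 2026.

[14] W. Knödel. New gossips and telephones. *Discrete Math.* 13, 1975.

[15] D. E. Knuth. *The Art of Computer Programming, Vol. 3: Sorting and Searching*, 2nd edition. Addison-Wesley, 1998.

[16] R. Labahn. Some minimum gossip graphs. *Networks* 23, 1993.
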